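# Long Path and Cycle on Unit Disk Graphs via One Edge Deletion Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Lokshtanov, Panolan, Saurabh and Zehavi [SoCG 2020] proved that Long Path and Long Cycle can be solved in time $2^{O(\sqrt k)}(n+m)$ on unit disk graphs. Their proof partitions the graph into cliques, marks vertices in two phases, normalizes a solution through a series of rerouting lemmas, and passes to a weighted problem. We give a short proof based on a single rule instead: keep an edge only if a constant number of vertices block all ways of replacing it by two or three shorter edges. The rule preserves a solution, and the remaining graph has treewidth $O(\sqrt k)$ unless the input has a cycle on at least $k$ vertices. Both facts rest on one observation about $60^\circ$ sectors.

## 1 Introduction

A unit disk graph has a vertex for each of $n$ disks of radius 1 in the plane, and an edge for each pair of disks that meet. These graphs are a basic model of wireless networks. They resemble planar graphs at large scales, but they may contain arbitrarily large cliques, so algorithms for planar graphs do not apply to them directly.

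The Long Path (resp. Long Cycle) problem asks whether a graph with $n$ vertices and $m$ edges has a path (resp. cycle) on at least $k$ vertices. We give a new proof of the following theorem of Fomin, Lokshtanov, Panolan, Saurabh and Zehavi [14]. As in their work, the disks are part of the input and the algorithm is deterministic.

**Theorem 1** ([14]). *On unit disk graphs, both Long Path and Long Cycle admit an algorithm with running time $2^{O(\sqrt k)}(n+m)$.*

The proof in [14] divides the plane into cells that induce cliques, and marks a constant number of vertices per cell in two phases. It imports from [13] a solution that rarely crosses between cells, and reroutes it in three stages until it treats the unmarked vertices of each cell as a unit. These units become weighted vertices. The treewidth of the result is bounded through a grid minor theorem for unit disk graphs of bounded degree [15].

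Our proof has no cells, marked vertices or weighted instance, and it uses neither [13] nor [15]. We only delete edges, so every path or cycle of the reduced graph is already one of the input. If an edge has many replacements made of shorter edges, then a solution that prefers short edges does not use it (Lemma 8). Conversely, if many edges pass near one point, then the longest of them has many replacements (Lemma 9). So the surviving edges can be routed with constant congestion in a planar subgraph of the input, where the planar grid theorem applies (Lemma 10).

Apart from textbook facts, we cite only that theorem and two general algorithms for treewidth, both of which are also used in [14]. Our constants, like those of [14], are very large.

### 1.1 Related Works on Long Path and Long Cycle

On planar graphs, subexponential parameterized algorithms follow from the dichotomy between small treewidth and a large grid minor [10]. Like [14], we end with this dichotomy. On unit disk graphs, the exponent was $O(k^{0.75}\log k)$ in [15] and $O(\sqrt k\log k)$ in [13] before Theorem 1 was proved. Keeping few edges between each pair of cliques goes back to Ito and Kadoshita [16]. Clique partitions and their relaxations also underlie the algorithms for fat objects in [4, 19].

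A lower bound matching Theorem 1 under the Exponential Time Hypothesis is given in [4]. Subexponential algorithms for satisfiability have recently been reported (see the account in [2]), and we make no claim of optimality.

The closest precedent for our argument is the theorem of Chang, Tang and Lee [8] that 20-relative neighborhood graphs are Hamiltonian, refined in [1, 17]. These works choose a tour whose sorted edge lengths are lexicographically least, and show by exchanges and packing that each of its edges has few points nearby. We borrow this choice of solution. Their graphs take account only of replacements with two edges, which does not suffice for Lemma 9.

Our deletion rule is a variant of the test in greedy fault-tolerant spanners [7, 9], and the claim inside Lemma 8 is a form of the packing property of short Euclidean tours (see [3]). The sector argument is classical [21]. So are following a segment through a Voronoi diagram [11] and using the short Delaunay edges as a planar subgraph of a unit disk graph [18]. Our contribution is to combine these ideas into one rule that both preserves a solution and bounds the treewidth.

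## 2 Preliminaries

We assume $k\ge3$, since smaller values are trivial or equivalent to $k=3$. The Euclidean distance between points $p$ and $q$ is denoted by $|pq|$.

**Unit disk graphs.** Throughout, $G$ is the input graph. We identify vertices with the centres of their disks, so $u$ and $v$ are adjacent exactly when $|uv|\le2$.

As in [14], the centres are distinct. (If repetitions are allowed, shift the $i$-th centre by $(i\varepsilon,0)$, use radius $1+n\varepsilon$, and rescale. For small $\varepsilon>0$ this separates the centres and preserves $G$. The algorithm only compares distances, which it can do in constant time by treating their squares as polynomials in $\varepsilon$.)

Order the pairs of vertices by distance, breaking ties lexicographically by vertex indices. The words *shorter*, *shortest* and *longest* refer to this order. A pair that is shorter than an edge is itself an edge. The *disk of an edge* $uv$ is the closed disk having the segment $uv$ as a diameter.

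**Voronoi diagrams.** The *region* of a vertex $p$ consists of the points of the plane to which no vertex is closer than $p$. The *Delaunay graph* joins two vertices when their regions share a side. It is the dual of a plane subdivision, and hence planar. The vertices whose regions meet a given segment induce a connected subgraph of it. This holds also in degenerate position, because the regions around any single point are linked by shared sides.

**Treewidth.** A *tree decomposition* $(T,\beta)$ of a graph assigns a *bag* $\beta(t)$ of vertices to each node $t$ of a tree $T$. Each edge must have both ends in some bag, and the bags containing any one vertex must form a nonempty subtree. It follows that the bags meeting any connected set of vertices form a subtree. The *width* is the largest bag size minus one, and the *treewidth* $\mathrm{tw}$ is the least possible width.

**Proposition 2** ([20]). *A planar graph with no $r\times r$ grid minor has treewidth at most $6r-5$.*

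**Proposition 3** ([6]). *Given an $n$-vertex graph and an integer $w$, in time $2^{O(w)}n$ one can either conclude that its treewidth exceeds $w$ or find a tree decomposition of width at most $5w+4$.*

**Proposition 4** ([5, 12]). *On $n$-vertex graphs of treewidth at most $w$, Long Path and Long Cycle can be decided in time $2^{O(w)}n$.*

## 3 Pruning Scheme

In this section we define a subgraph $H$ of $G$, show that it retains a solution, and bound its treewidth. Let $c=10^5$.

**Definition 5 (Pruned Graph).** A *detour* of an edge $uv$ is a path from $u$ to $v$ with two or three edges, each shorter than $uv$. A *blocker* of $uv$ is a set of at most $c$ vertices, containing neither $u$ nor $v$, that meets every detour of $uv$. The graph $H$ has vertex set $V(G)$, and its edges are the edges of $G$ that have a blocker.

We find detours as follows. Given a point $p$, partition the plane into seven *parts*: the set $\{p\}$ and six half-open $60^\circ$ sectors with apex $p$. By the law of cosines,

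$$|ab|<\max\{|pa|,|pb|\}\quad\text{for distinct points } a,b \text{ in the same part.}\tag{1}$$

**Definition 6 (Type).** Let $uv$ be an edge, oriented from $u$ to $v$, whose disk contains $p$. Its *type at $p$* is the ordered pair of parts containing $u$ and $v$. There are at most $49$ types.

**Observation 7.** *Let $uv$ and $xy$ have the same type at $p$, with $xy$ shorter than $uv$. Then $u,x,y,v$ is a detour of $uv$, where $x$ is omitted if $x=u$ and $y$ is omitted if $y=v$.*

*Proof.* Both disks contain $p$ and have diameter at most $|uv|$, so all four vertices are within distance $|uv|$ of $p$. By (1), either $x=u$ or $|ux|<|uv|$, and either $y=v$ or $|yv|<|uv|$. In particular, $x\ne v$ and $y\ne u$. So the sequence is a path from $u$ to $v$ whose edges are all shorter than $uv$. ∎

The first use of the observation is to show that no deleted edge is needed.

**Lemma 8.** *If $G$ has a path (resp. cycle) on at least $k$ vertices, then so does $H$.*

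*Proof.* Call such a path (resp. cycle) of $G$ a *solution*. Give the $i$-th shortest edge of $G$ cost $2^i$, and let $P$ be a solution of minimum total cost. An edge costs more than all shorter edges together. Hence:

$(*)$ No solution omits an edge $e$ of $P$ while using, outside $P$, only edges shorter than $e$.

*Claim. Every point lies in the disks of at most $49$ edges of $P$.*

Orient $P$ from one end to the other (resp. cyclically). If the claim fails at $p$, then two edges $uv$ and $xy$ of $P$ have the same type at $p$, say with $xy$ shorter. The orientation gives $u\neq x$ and $v\neq y$, so by Observation 7 both $ux$ and $vy$ are edges shorter than $uv$. Reversing the portion of $P$ between $uv$ and $xy$ replaces these two edges by $ux$ and $vy$. This contradicts $(*)$ and proves the claim.

Now let $uv$ be any edge of $P$, and put $d=|uv|$. We construct a blocker of $uv$. Call an edge of $P$ *big* if it has length at least $d/3$ and an end within distance $2d$ of $u$. The disk of a big edge contains a disk of radius $d/6$ through that end, and this small disk lies within distance $3d$ of $u$. By the claim, no point is in more than $49$ of the small disks. Comparing areas, there are at most $49\cdot18^2$ big edges. Let $B$ be the set of their ends other than $u$ and $v$. Then $|B|\le2\cdot49\cdot18^2<c$.

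Suppose that a detour $Q$ of $uv$ avoids $B$. It has at most two inner vertices. They lie within distance $2d$ of $u$, so every edge of $P$ incident with them has length less than $d/3$. Delete from $P$ the inner vertices of $Q$ that it contains. Each resulting gap, other than at an end of a path, spans at most three edges of length less than $d/3$. We can therefore close it with an edge of length less than $d$. The vertices $u$ and $v$ are still consecutive, and we replace $uv$ by $Q$.

The result is a solution, since it contains every vertex of $P$. It omits $uv$, and all its new edges are shorter than $uv$, contradicting $(*)$. Thus $B$ is a blocker of $uv$, and $P$ is contained in $H$. ∎

The second use of the observation is to show that $H$ is sparse around every point. Let $b=49\,(1+6c(c+1))$.

**Lemma 9.** *Every point lies in the disks of at most $b$ edges of $H$.*

*Proof.* Let $F$ be a nonempty set of edges of $H$, each given one orientation, that have the same type at a point $p$. Let $uv$ be the longest of them, and let $B$ be a blocker of $uv$. By Observation 7, every other edge of $F$ has an end in $B$.

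First let $p$ be a vertex, and let $F$ consist of the edges of $H$ leading from $p$ into one sector. Since $p=u\notin B$, we get $|F|\le c+1$. Hence $H$ has maximum degree at most $6(c+1)$.

For arbitrary $p$ and $F$, it follows that $|F|\le1+6c(c+1)$. Orient the edges of $H$ arbitrarily and sum over the types. ∎

Detours with three edges are needed here. The points $(0,t)$ and $(2,t)$, for many values $t\in[0,1]$, form two cliques joined by a matching. No edge of the matching has a detour with two edges, yet all their disks contain $(1,0)$.

It remains to compare $H$ with a planar subgraph of $G$. Let $w=12(2b+1)\lceil\sqrt k\,\rceil$.

**Lemma 10.** *If $G$ has no cycle on at least $k$ vertices, then $\mathrm{tw}(H)\le w$.*

*Proof.* Let $\Gamma$ be the planar graph on $V(G)$ formed by the Delaunay edges that belong to $G$. For the even number $r=2\lceil\sqrt k\,\rceil$, the $r\times r$ grid has a cycle through all its $r^2\ge k$ vertices. So this grid is not a minor of $\Gamma$. By Proposition 2, $\Gamma$ has a tree decomposition $(T,\beta)$ with bags of size at most $6r$.

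For an edge $e=uv$ of $H$, let $X_e$ be the set of vertices whose regions meet the segment $e$. It contains $u$ and $v$. If the region of $p$ contains a point $z$ of $e$, and $o$ is the midpoint of $e$, then

$$|op|\le|oz|+|zp|\le|oz|+\min\{|zu|,|zv|\}=|uv|/2 .$$

Thus $X_e$ lies in the disk of $e$, and in particular it is a clique of $G$. Being connected in the Delaunay graph, it is therefore connected in $\Gamma$.

For a vertex $v$, let $Y_v$ be the union of $\{v\}$ and the sets $X_e$ over all edges $e$ of $H$ at $v$. This set is connected in $\Gamma$. Define

$$\beta'(t)=\{v : Y_v\cap\beta(t)\ne\emptyset\}.$$

The new bags containing $v$ form a nonempty subtree because $Y_v$ is connected. For an edge $uv$ of $H$ we have $u\in Y_u\cap Y_v$, so some new bag contains both $u$ and $v$. Hence $(T,\beta')$ is a tree decomposition of $H$.

A vertex $p$ belongs to $Y_v$ only if $v=p$ or $v$ is an end of an edge of $H$ whose disk contains $p$. By Lemma 9, there are at most $2b+1$ such vertices $v$. Therefore $|\beta'(t)|\le(2b+1)\cdot6r=w$. ∎

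## 4 The Algorithm

The Voronoi diagram and the edge costs serve only in the proofs above. The algorithm needs just the graph $H$.

**Algorithm Specification.** On an instance $(G,k)$ of Long Path (resp. Long Cycle), proceed as follows.

1. If some vertex of $G$ has degree at least $6k$, answer Yes.
2. Compute $H$ by deleting every edge that has no blocker in $G$.
3. Apply Proposition 3 to $H$ and $w$. If it reports $\mathrm{tw}(H)>w$, answer Yes.
4. Otherwise, solve Long Path (resp. Long Cycle) on $(H,k)$ by Proposition 4, and give the same answer.

**Analysis.** We treat the running time and then correctness.

**Lemma 11.** *The algorithm runs in time $2^{O(\sqrt k)}(n+m)$.*

*Proof.* Step 1 takes linear time, and after it all degrees are below $6k$. The detours of an edge $uv$ can then be listed in time $O(k^2)$, by trying each $x$ equal or adjacent to $u$ with each $y$ equal or adjacent to $v$. To search for a blocker, pick a detour that is not yet met and branch on its at most two inner vertices, to depth at most $c$. As $c$ is a constant, Step 2 takes time $O(n+k^2m)$. Steps 3 and 4 take time $2^{O(w)}n$, and $w=O(\sqrt k)$. ∎

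**Lemma 12.** *The algorithm answers correctly.*

*Proof.* If a vertex $p$ has at least $6k$ neighbours, then $k$ of them lie in one sector at $p$, and by (1) they form a clique. If $\mathrm{tw}(H)>w$, then Lemma 10 applies. So whenever Step 1 or Step 3 answers Yes, $G$ has a cycle, and hence a path, on at least $k$ vertices. In Step 4, the instances $(G,k)$ and $(H,k)$ are equivalent, by Lemma 8 and because $H$ is a subgraph of $G$. ∎

Lemmas 11 and 12 together prove Theorem 1.
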